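\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\len}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\vxc}{vxc}

\title{Nearly Quadratic Tropical Circuits and Neural Networks for Spanning Trees and Regular Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Nearly Quadratic Tropical Circuits for Regular Matroids}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that the maximum weight of a basis of a regular matroid with $n$ elements and rank $r$ is computed exactly by a uniform $(\max,+,-)$-circuit, and hence by a ReLU neural network, of size $O(n+r^2\log^6 r)$. The previous bound, due to Hertrich, Kober, and Loho, was $O(n^3)$. For spanning trees of the complete graph on $v$ vertices, we obtain size $O(v^2\log^6 v)$ and polylogarithmic depth. This breaks the cubic bound given by the star-mesh transformation and is optimal up to logarithmic factors. It follows that the spanning tree polytope has \emph{virtual extension complexity} $v^{2+o(1)}$, whereas its extension complexity is $v^{3-o(1)}$ by a recent theorem of Pelleriti and Pokutta. Thus, for regular matroids, a difference of two linear programs can be provably smaller than any single one. For graphs with an excluded minor, our circuits have nearly linear size. The proof runs a Boolean divide-and-conquer algorithm on all level sets of the weights at once, and pays for each subproblem only as often as its input can change.
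\end{abstract}

\section{Introduction}

How much does an optimization algorithm lose if it may not branch? This question is made precise by \emph{$(\max,+,-)$-circuits}, the tropical counterparts of subtraction-free arithmetic circuits. Such a circuit applies one fixed sequence of maxima, sums, and differences to its real inputs. It cannot act on the outcome of a comparison, and every intermediate result depends continuously on the input. Upper bounds in this model carry over to ReLU neural networks~\cite{HKL} and to representations of polytopes by pairs of linear programs~\cite{HL}.

The basic test case is the maximum weight of a spanning tree of the complete graph $K_v$. The greedy algorithm finds it in time $O(v^2\log v)$. Tropical circuits without subtraction need size $2^{v^{\Omega(1)}}$~\cite{JS}. With subtraction, size $O(v^3)$ is achieved by eliminating one vertex at a time, as shown by Fomin, Grigoriev, and Koshevoy~\cite{FGK}; see also Hertrich and Sering~\cite{HS}. Hertrich, Kober, and Loho~\cite{HKL} extended this method to regular matroids on $n$ elements and obtained size $O(n^3)$. By now, polynomial size is known for efficiently solvable optimization problems in wide generality~\cite{VEFopt}. For spanning trees, however, the cubic bound has not been improved, and it was recently singled out as the bottleneck for obtaining smaller circuits for regular matroids~\cite{NearOpt}.

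\paragraph{Contribution.}
We remove this bottleneck. For a matroid $M$ with ground set $E$ and set of bases $\B$, let $h_M(x)\coloneqq\max_{B\in\B}\sum_{e\in B}x_e$ for $x\in\R^E$.

\begin{theorem}\label{thm:main}
Let $M$ be a regular matroid with $n$ elements and rank $r\ge1$. Then $h_M$ is computed by a $(\max,+,-)$-circuit of size $O(n+r^2\log^6 r)$. Such a circuit can be found in polynomial time from an independence oracle for $M$.
\end{theorem}

The bound is always $O(n^2\log^6 n)$, and it is nearly linear in $n$ for the densest regular matroids. Its core is the graphic case.

\begin{theorem}\label{thm:graph}
Let $G$ be a simple graph on $v\ge2$ vertices. Then $h_{M(G)}$ is computed by a $(\max,+,-)$-circuit of size $O(v^2\log^6 v)$ and depth $O(\log^6 v)$, which can be found in polynomial time.
\end{theorem}

As $K_v$ has $\binom v2$ edges, this size is optimal up to the logarithmic factors. For spanning trees in dense graphs, giving up branching therefore costs at most a polylogarithmic factor.

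\paragraph{Implications on neural networks.}
Each gate can be simulated by a constant number of neurons, see Proposition~\ref{prop:transfer}.

\begin{corollary}
For a regular matroid $M$ with $n$ elements and rank $r\ge1$, the function $h_M$ is represented exactly by a ReLU network of size $O(n+r^2\log^6r)$. For $M=M(K_v)$, size $O(v^2\log^6v)$ is achieved at depth $O(\log^6v)$.
\end{corollary}

\paragraph{Implications in linear programming theory.}
The \emph{extension complexity} $\xc(P)$ of a polytope $P$ is the least number of facets of a polytope that projects onto $P$. Hertrich and Loho~\cite{HL} defined the \emph{virtual extension complexity} $\vxc(P)$ as the minimum of $\xc(Q)+\xc(R)$ over all polytopes $Q,R$ with $P+Q=R$. The cubic bound of~\cite{HKL} was the first indication that $\vxc$ can be smaller than $\xc$, since the best extended formulation known for regular matroids had size $O(n^6)$~\cite{AF}. That was a comparison of two upper bounds, and the second one has since been improved to near-optimal size~\cite{NearOpt}. We show that there is a true gap, and that it occurs for the spanning tree polytope $P_v$ of $K_v$.

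\begin{corollary}\label{cor:vxc}
The base polytope of a regular matroid with $n$ elements and rank $r\ge1$ has virtual extension complexity $O(n+r^2\log^6r)$. Moreover,
\[
\tbinom v2-1\le\vxc(P_v)=O(v^2\log^6v),\qquad\text{whereas}\qquad \xc(P_v)=\Omega(v^3/\log^7v).
\]
\end{corollary}

The last bound is the theorem of Pelleriti and Pokutta~\cite{PP}. The first one holds because $P_v+Q=R$ implies $\xc(R)\ge\dim R\ge\dim P_v$. Since $\xc(P_v)=O(v^3)$~\cite{Martin}, both measures of $P_v$ are now known up to logarithmic factors.

\paragraph{Generalizations.}
In Section~\ref{sec:general} we obtain size $O(n\log^8n)$ for graphs with $n$ edges from any proper minor-closed class. For comparison, Aprile et al.~\cite{AFHJW} gave extended formulations of size $O(n^{3/2})$ for these graphs. We also compute the bottleneck values of all pairs of vertices within the bounds of Theorem~\ref{thm:graph}, and we extend Theorem~\ref{thm:main} to Max-Flow-Min-Cut matroids.

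\paragraph{Proof techniques.}
For nonnegative weights, $h_M$ is the integral of the rank of the level set $\{e:x_e>t\}$ over the threshold $t$~\cite{Edmonds,Lovasz}. On an interval of thresholds of length $w$, a bit can be stored as $0$ or $w$, and a tropical circuit can then simulate any Boolean circuit. Running a connectivity circuit in this way on each of the $\binom v2$ level sets of $K_v$ would take about $v^4$ gates.

We instead cut the adjacency matrix recursively into blocks. A block with $k$ vertices has up to about $k^2$ edges, but its partition into components changes fewer than $k$ times as the threshold moves. If we pay only for these changes, each block costs about $k^2$ gates, and each layer of blocks costs about $v^2$. The difficulty is that the thresholds at which the changes occur depend on the input. To combine two blocks, the circuit has to interleave their two lists of partitions and then discard repetitions, without branching and with fewer than the obvious $k^3$ gates. We attach to each block a monotone counter, which we call a \emph{clock}, and show in Lemma~\ref{lem:shift} that data can be moved from one clock to another at logarithmic cost per entry. All steps are exact identities, including at ties.

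\paragraph{Limitations.}
For sparse graphs without small separators, such as expanders, our bound is still quadratic in the number of edges. We do not know whether nearly linear size is possible for all graphs. Our method is also specific to the tropical setting and does not improve the $(+,\times,/)$-circuits of~\cite{HKL} for the basis generating polynomial. There is a reason for this. Up to a linear change of variables, the spanning tree polynomial of $K_v$ is a generic symmetric determinant. By standard reductions (compare~\cite[Chapter~16]{BCS}), circuits of size $v^{2+o(1)}$ for it would imply that the exponent of matrix multiplication is~$2$.

\paragraph{Related work.}
Black, Hertrich, Kober, and Loho~\cite{BHKL} first separated $\vxc$ from $\xc$. They obtained an exponential gap for a polytope defined by odd components, also by arguing about intervals of thresholds. An exponential gap for the perfect matching polytope follows from the general conversion of algorithms into circuits in~\cite{VEFopt}.

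Several of our ingredients come from other settings. That negation becomes available once the number of ones in the input is fixed is the idea behind Berkowitz's slice functions~\cite{Berkowitz}. The recursion over blocks is the \emph{sparsification} technique of Eppstein, Galil, Italiano, and Nissenzweig~\cite{EGIN} for dynamic graph algorithms, and its variant with separators is nested dissection~\cite{LRT}. Moving ordered data according to one binary digit of its displacement at a time, and implementing table lookups by sorting, are classical in parallel computing~\cite{NS}. The Boolean connectivity algorithm is that of Hirschberg, Chandra, and Sarwate~\cite{HCS}. Finally, like~\cite{HKL,AF}, we pass from graphs to regular matroids through Seymour's decomposition~\cite{Seymour}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Circuits and neural networks}

A \emph{$(\max,+,-)$-circuit} is a directed acyclic graph whose sources are real inputs and whose other nodes, the \emph{gates}, compute the maximum, sum, or difference of two earlier values. It may have several outputs. Its \emph{size} is the number of gates and its \emph{depth} is the length of a longest path. We freely use $0=x-x$ and $\min\{x,x'\}=x+x'-\max\{x,x'\}$, and we evaluate long sums and maxima by balanced trees. \emph{Boolean circuits} use binary AND and OR gates, NOT gates, and the constants $0$ and $1$. A circuit is a $(\max,+,-)$-circuit unless we call it Boolean. Logarithms have base~$2$.

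\begin{proposition}[{\cite[Section~2.1]{HKL}, \cite[Theorem~4.1]{HL}}]\label{prop:transfer}
Suppose that the support function $x\mapsto\max_{p\in P}x^\top p$ of a polytope $P$ is computed by a $(\max,+,-)$-circuit of size $s$ and depth $d$. Then it is represented by a ReLU network of size $O(s)$ and depth $O(d)$, and $\vxc(P)=O(s)$.
\end{proposition}

Since $h_M$ is the support function of the base polytope of $M$, the upper bounds in both corollaries follow from Theorems~\ref{thm:main} and~\ref{thm:graph}.

\subsection{Matroid basics}

We use standard matroid terminology~\cite{Oxley} and write $\rk$ for the rank function.

\paragraph{Normalizing the weights.}
It suffices to treat simple matroids and nonnegative weights. Indeed, with $\mu\coloneqq\min_ex_e$ and $y_e\coloneqq x_e-\mu\ge0$, we have $h_M(x)=h_M(y)+r\mu$. Loops can be deleted, and a parallel class can be replaced by one element carrying the largest weight of the class. These steps take $O(n)$ gates and depth $O(\log n)$.

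\paragraph{Level sets.}
Fix $y\in\R_{\ge0}^E$. Let $Y\coloneqq\max_ey_e$ and $S_t\coloneqq\{e\in E:y_e>t\}$. For $g\colon2^E\to\R$ we write
\[
\len g\coloneqq\int_0^Yg(S_t)\,dt .
\]
We identify a statement about subsets with its indicator function. For example, $\len{g=i}$ is the measure of the set of $t\in[0,Y)$ with $g(S_t)=i$. Every basis $B$ has weight $\int_0^Y|B\cap S_t|\,dt\le\len{\rk}$, and the greedy basis satisfies $|B\cap S_t|=\rk(S_t)$ for all $t$. Hence
\begin{equation}\label{eq:greedy}
h_M(y)=\len{\rk}=\int_0^\infty\rk(S_t)\,dt .
\end{equation}
A function $g$ is \emph{monotone} if $g(S)\le g(S')$ whenever $S\subseteq S'$. In that case,
\begin{equation}\label{eq:interval}
\{t\in[0,Y):g(S_t)\ge i\}=\bigl[0,\len{g\ge i}\bigr)\qquad\text{for every } i .
\end{equation}

\paragraph{Seymour's decomposition.}
A \emph{configuration} is a finite nonempty set $P$ of nonzero vectors in a vector space over $\mathbb F_2$. We identify it with the simple binary matroid that it represents. For a subspace $L$, let $L^\times\coloneqq L\setminus\{0\}$. A \emph{split} of $P$ is a partition $P=P'\mathbin{\dot\cup}P''$ such that $L\coloneqq\spn P'\cap\spn P''$ satisfies
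\[
\dim L\le2\qquad\text{and}\qquad\dim L<\min\{\rk P',\rk P''\}.
\]
The \emph{parts} of the split are the configurations $P'\cup L^\times$ and $P''\cup L^\times$. Their ranks add up to $\rk P+\dim L$, so both are smaller than $\rk P$. We call a configuration \emph{basic} if it is graphic, cographic, or isomorphic to the ten-element matroid $R_{10}$.

\begin{theorem}[Seymour~\cite{Seymour}]\label{thm:seymour}
A regular configuration that is not basic has a split whose two parts are regular.
\end{theorem}

This is the usual statement in geometric form. If $P$ is disconnected, we take a $1$-separation. If it is connected but not $3$-connected, we take a $2$-separation. Otherwise, Seymour's theorem provides an exact $3$-separation with at least four elements on each side. As $P$ is simple and binary, the sides have rank at least $1$, $2$, and $3$, respectively. The parts are the simplifications of the summands of the corresponding $1$-, $2$-, or $3$-sum, and these summands are isomorphic to minors of~$P$~\cite{Seymour}. Such a separation can be found in polynomial time, and so can a graph realizing a graphic or cographic configuration; see~\cite[Chapter~20]{Schrijver} and~\cite{Truemper}.

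\section{Reduction to the graphic case}\label{sec:reduction}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:graph}. To use each part of a split only once, we let the circuits compute slightly more than $h_M$.

A \emph{port} of a configuration $P$ is a subspace $D$ with $\dim D\le2$ and $D^\times\subseteq P$. A \emph{circuit for $(P,D)$} receives $y\in\R^P_{\ge0}$ and outputs $h_P(y)$ together with the numbers
\[
\tau_d(y)\coloneqq\text{measure of }\{t\ge0:d\in\spn S_t\},\qquad d\in D^\times .
\]
By~\eqref{eq:interval}, we have $d\in\spn S_t$ if and only if $t<\tau_d(y)$.

\begin{lemma}\label{lem:basic}
If $P$ is a basic configuration of rank $r$ with a port $D$, then there is a circuit for $(P,D)$ of size $O(r^2\log^6(2r))$.
\end{lemma}
\begin{proof}
We first compute $h_P$. For $R_{10}$ we enumerate the bases. If $P$ is graphic, it is the matroid of a connected simple graph on $r+1$ vertices, and Theorem~\ref{thm:graph} applies. Now let $P$ be the dual of $M(G)$, where $G$ is a connected multigraph on $v$ vertices. Since $P$ is simple, $G$ has no edge cut of size one or two. So either $v=1$ or $|P|\ge3v/2$. With $r=|P|-v+1$ this gives $v\le2r$ and $|P|\le3r$. The bases of $P$ are the complements of spanning trees, hence $h_P(y)=\sum_ey_e+h_{M(G)}(-y)$. We normalize the weights and apply Theorem~\ref{thm:graph} again.

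For $d\in D^\times$, let $y'$ arise from $y$ by raising $y_d$ to $Y$. This adds $d$ to $S_t$ for all $t<Y$, which increases the rank precisely when $t\ge\tau_d(y)$. By~\eqref{eq:greedy},
\[
\tau_d(y)=Y+h_P(y)-h_P(y').
\]
So four evaluations of $h_P$ and $O(|P|)=O(r^2)$ further gates suffice.\qed
\end{proof}

\begin{lemma}\label{lem:split}Let $D$ be a port of $P$, and consider a split of $P$ with subspace $L$. Its parts can be named $P_1,P_2$ in such a way that $D$ is a port of $P_2$. Circuits for $(P_1,L)$ and $(P_2,D)$ then combine, with $O(1)$ further gates, into a circuit for $(P,D)$.
\end{lemma}
\begin{proof}
The subspace $D$ is spanned by its elements on one side of the split: if $\dim D=2$, two of its three nonzero vectors lie on the same side. Call this side $P''$, and let $P_1\coloneqq P'\cup L^\times$ and $P_2\coloneqq P''\cup L^\times$. Then $D\subseteq\spn P''$, so $D\cap P'\subseteq L$ and $D^\times\subseteq P_2$.

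For $t\ge0$ put $U'_t\coloneqq\spn(S_t\cap P')$, $U''_t\coloneqq\spn(S_t\cap P'')$, and $K_t\coloneqq U'_t\cap L$. Note that $K_t=U'_t\cap\spn P''$. Consequently, $U'_t\cap(K_t+U''_t)=K_t$, and
\begin{align}
\dim(U'_t+U''_t)&=\dim U'_t+\dim(K_t+U''_t)-\dim K_t,\label{eq:dim}\\
(U'_t+U''_t)\cap\spn P''&=K_t+U''_t.\label{eq:modular}
\end{align}

Let $y^1$ agree with $y$ on $P'$ and vanish on $P_1\setminus P'$. On input $y^1$, the circuit for $(P_1,L)$ returns $\int_0^\infty\dim U'_t\,dt$, as well as numbers $\theta_d$ for $d\in L^\times$ such that $d\in K_t$ if and only if $t<\theta_d$. The integral $\int_0^\infty\dim K_t\,dt$ equals $0$, $\max_d\theta_d$, or $\max_d\theta_d+\min_d\theta_d$, according to whether $\dim L$ is $0$, $1$, or $2$.

Define $y^2$ on $P_2$ by $y^2_e\coloneqq y_e$ for $e\in P''\setminus L$, by $y^2_e\coloneqq\theta_e$ for $e\in L^\times\setminus P''$, and by $y^2_e\coloneqq\max\{y_e,\theta_e\}$ for $e\in P''\cap L$. The level set of $y^2$ at $t$ is $(S_t\cap P'')\cup K_t^\times$, which spans $K_t+U''_t$. On input $y^2$, the circuit for $(P_2,D)$ therefore returns $\int_0^\infty\dim(K_t+U''_t)\,dt$. By~\eqref{eq:modular}, its other outputs are the numbers $\tau_d(y)$ for $d\in D^\times$. Integrating~\eqref{eq:dim} gives $h_P(y)$.\qed
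\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The fundamental circuits with respect to one basis give a binary representation of $M$. After normalizing with $O(n)$ gates, we need a circuit for $(P,\{0\})$, where $P$ is a regular configuration of rank $r$. We apply Theorem~\ref{thm:seymour} and Lemma~\ref{lem:split} recursively until all configurations are basic, and then use Lemma~\ref{lem:basic}.

To bound the size, let $\varphi(1)\coloneqq1$, $\varphi(2)\coloneqq4$, and $\varphi(q)\coloneqq9(q-2)^2$ for $q\ge3$. This function is increasing and satisfies $q^2\le\varphi(q)\le9q^2$. Suppose that a configuration of rank $q$ is split into parts of ranks $q_1\le q_2$. If $q_1\le2$, then $q\ge q_2+1$ and $\varphi(q_2+1)-\varphi(q_2)\ge\varphi(q_1)$. If $q_1\ge3$, then $q-2\ge(q_1-2)+(q_2-2)$. In both cases, $\varphi(q_1)+\varphi(q_2)\le\varphi(q)$.

It follows that the squared ranks of the final basic configurations sum to at most $9r^2$. In particular, there are at most $9r^2$ splits. The total size is $O(n+r^2\log^6r)$, and every step takes polynomial time.\qed
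\end{proof}

\section{Boolean computations along a chain}\label{sec:clocks}

This section contains the general tool behind Theorem~\ref{thm:graph}. It is not specific to matroids. Throughout, $h\ge2$ is an integer, and all circuits are required to be correct for every $y\in\R^E_{\ge0}$.

\begin{definition}
A \emph{clock} for a map $\sigma\colon2^E\to\{0,1\}^b$ is a monotone function $\kappa\colon2^E\to\Z_{\ge0}$ such that
\[
S\subseteq S'\ \text{ and }\ \kappa(S)=\kappa(S')\quad\Longrightarrow\quad\sigma(S)=\sigma(S').
\]
If $\kappa\le h$, the \emph{trace} of $(\sigma,\kappa)$ at $y$ consists of the numbers
\[
w_i\coloneqq\len{\kappa=i},\qquad w_{i,\beta}\coloneqq\len{\kappa=i,\ \sigma_\beta=1}\qquad(0\le i\le h,\ 1\le\beta\le b).
\]
\end{definition}

We call $\{t\in[0,Y):\kappa(S_t)=i\}$ the \emph{$i$-th window} of $\kappa$. By~\eqref{eq:interval}, it is an interval of length $w_i$. Since the sets $S_t$ form a chain, $\sigma(S_t)$ is constant on each window. Thus
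\begin{equation}\label{eq:scaled}
w_{i,\beta}=w_i\cdot\sigma_\beta(S_t)\qquad\text{for every $t$ in the $i$-th window,}
\end{equation}
and $w_{i,\beta}=w_i=0$ if the window is empty. Changing the upper bound $h$ only adds or removes zeros.

We will show that traces can be pushed through one step of a divide-and-conquer algorithm. The function $\gamma$ below serves to collect a contribution to the final result.

\begin{proposition}\label{prop:merge}
Let $\kappa_1,\kappa_2,\kappa$ be clocks for maps $\sigma_1,\sigma_2,\sigma$ with at most $b$ bits each, and let $\gamma\colon2^E\to\{0,\dots,h\}$. Assume the following.
\begin{enumerate}[(i)]
\item We have $\kappa_1+\kappa_2\le h$, and $\delta\coloneqq\kappa_1+\kappa_2-\kappa$ is nonnegative and monotone.
\item A Boolean circuit of size $s$ and depth $d$ maps $(\sigma_1(S),\sigma_2(S))$ to $\sigma(S)$ and the binary expansions of $\kappa(S)$, $\delta(S)$, and $\gamma(S)$, for every $S\subseteq E$.
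\end{enumerate}
Then the trace of $(\sigma,\kappa)$ and the number $\len\gamma$ can be computed from the traces of $(\sigma_1,\kappa_1)$ and $(\sigma_2,\kappa_2)$ in size $O(hs+(b+h)h\log h)$ and depth $O(d+\log h)$.
\end{proposition}

The proof uses two lemmas. The first one changes the map and keeps the clock.

\begin{lemma}\label{lem:eval}
Let $\kappa\le h$ be a clock for $\sigma$, and let $\psi$ be computed by a Boolean circuit of size $s$ and depth $d$. Then the trace of $(\psi\circ\sigma,\kappa)$ can be computed from that of $(\sigma,\kappa)$ in size $O(hs)$ and depth $O(d)$.
\end{lemma}
\begin{proof}
For each $i$, feed the numbers $w_{i,\beta}$ into a copy of the Boolean circuit in which AND is replaced by $\min$, OR by $\max$, NOT by $z\mapsto w_i-z$, and the constant $1$ by $w_i$. By~\eqref{eq:scaled} and induction, every gate outputs $w_i$ times its Boolean value on the $i$-th window. If the window is empty, every gate outputs~$0$.\qed
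\end{proof}

The second lemma changes the clock and keeps the map. A window of the old clock may overlap many windows of the new one, depending on the input, and treating all pairs would cost $bh^2$ gates. We avoid this by passing through a short sequence of intermediate clocks.

\begin{lemma}\label{lem:shift}
Let $\kappa$ be a clock for $\sigma\colon2^E\to\{0,1\}^b$, and let $\delta\colon2^E\to\Z_{\ge0}$ be monotone with $\kappa+\delta\le h$. Then $\kappa+\delta$ is a clock for $\sigma$. Given the numbers $\len{\kappa=i}$ and $\len{\delta=j}$ for $0\le i,j\le h$, each of the traces of $(\sigma,\kappa)$ and $(\sigma,\kappa+\delta)$ can be computed from the other in size $O((b+h)h\log h)$ and depth $O(\log h)$.
\end{lemma}
\begin{proof}
Let $m\coloneqq\lceil\log(h+1)\rceil$ and define
\[
\lambda_s\coloneqq\kappa+2^s\lfloor\delta/2^s\rfloor\qquad(0\le s\le m).
\]
Both summands are monotone. Hence, if $S\subseteq S'$ and $\lambda_s(S)=\lambda_s(S')$, then $\kappa(S)=\kappa(S')$ and $\sigma(S)=\sigma(S')$. So every $\lambda_s$ is a clock for $\sigma$. Furthermore,
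\begin{equation}\label{eq:steps}
\lambda_0=\kappa+\delta,\qquad\lambda_m=\kappa,\qquad\lambda_s\le h,\qquad\lambda_s-\lambda_{s+1}\in\{0,2^s\}.
\end{equation}

We first compute the sums $\alpha_i\coloneqq\len{\kappa\ge i}$ and $\alpha'_j\coloneqq\len{\delta\ge j}$. By~\eqref{eq:interval},
\begin{equation}\label{eq:overlap}
\len{\kappa=i,\ \delta=j}=\max\bigl\{0,\ \min\{\alpha_i,\alpha'_j\}-\max\{\alpha_{i+1},\alpha'_{j+1}\}\bigr\}.
\end{equation}
All these numbers together cost $O(h^2)$ gates.

Now let $(\lambda,\lambda')$ be one of the pairs $(\lambda_s,\lambda_{s+1})$ and $(\lambda_{s+1},\lambda_s)$. We show how to obtain the trace $(w'_q,w'_{q,\beta})$ of $(\sigma,\lambda')$ from the trace $(w_p,w_{p,\beta})$ of $(\sigma,\lambda)$. Put
\[
z_{p,q}\coloneqq\len{\lambda=p,\ \lambda'=q}.
\]
By~\eqref{eq:steps}, for each $q$ there is a set $N(q)$ of at most two indices, independent of $y$, such that $z_{p,q}=0$ for $p\notin N(q)$. The values of $\kappa$ and $\delta$ determine those of $\lambda$ and $\lambda'$. Therefore the $z_{p,q}$ are sums of fixed, pairwise disjoint subfamilies of the numbers~\eqref{eq:overlap}, and they can be computed with $O(h^2)$ gates. We claim that
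\begin{equation}\label{eq:move}
w'_q=\sum_{p\in N(q)}z_{p,q},\qquad w'_{q,\beta}=\sum_{p\in N(q)}\min\{w_{p,\beta},z_{p,q}\}.
\end{equation}
The first identity is clear. For the second, recall that $\sigma_\beta$ is constant on the $p$-th window of $\lambda$. If it equals $1$ there, then $w_{p,\beta}=w_p\ge z_{p,q}$ and the minimum is $z_{p,q}$. If it equals $0$, or if the window is empty, then the minimum is $0$. In each case the minimum equals $\len{\lambda=p,\ \lambda'=q,\ \sigma_\beta=1}$, and summing over $p$ proves the claim.

One step thus costs $O(h^2+bh)$ gates, and $m$ steps lead from $\lambda_0$ to $\lambda_m$ or back. The numbers $z_{p,q}$ of all steps are computed in parallel in depth $O(\log h)$, and each application of~\eqref{eq:move} adds constant depth.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:merge}]
Let $\lambda\coloneqq\kappa_1+\kappa_2$. The given traces contain the numbers $\len{\kappa_1=i}$ and $\len{\kappa_2=j}$. We apply Lemma~\ref{lem:shift} to $(\sigma_1,\kappa_1)$ with increment $\kappa_2$, and to $(\sigma_2,\kappa_2)$ with increment $\kappa_1$. This gives the trace of $((\sigma_1,\sigma_2),\lambda)$.

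We extend the Boolean circuit by $O(h\log h)$ gates, in depth $O(\log h)$, so that it also outputs the truth values of $\kappa=i$, $\delta=i$, and $\gamma\ge i$ for all $0\le i\le h$. Lemma~\ref{lem:eval} yields the trace of all these outputs with respect to $\lambda$. Summing over the windows of $\lambda$, we obtain $\len{\kappa=i}$, $\len{\delta=i}$, and $\len\gamma=\sum_{i=1}^h\len{\gamma\ge i}$ with $O(h^2)$ gates. Finally, since $\lambda=\kappa+\delta$, Lemma~\ref{lem:shift} turns the trace of $(\sigma,\lambda)$ into that of $(\sigma,\kappa)$.\qed
\end{proof}

\section{Handling the graphic case}\label{sec:graphic}

Let $G=(V,E)$ be a simple graph with $V=\{1,\dots,v\}$. We may assume that it has no isolated vertices.

\begin{definition}
A \emph{decomposition} of $G$ is a rooted tree in which every inner node has two children and whose leaves are the edges of $G$, together with a set $T_a$ of \emph{terminals} for each node $a$. Writing $E_a$ for the set of edges below $a$ and $V_a$ for the set of their endpoints, we require:
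\begin{enumerate}[(i)]
\item $T_a\subseteq V_a$, and $T_a$ contains every vertex of $V_a$ that is incident with $E\setminus E_a$;
\item $T_a=V_a$ if $a$ is a leaf, and $T_a\subseteq T_{a_1}\cup T_{a_2}$ if $a$ has children $a_1,a_2$.
\end{enumerate}
The \emph{cost} of the decomposition is $\sum_a|T_a|^2$.
\end{definition}

\begin{proposition}\label{prop:decomposition}
Given a decomposition of $G$ of cost $C$ and height $H$, one can construct in polynomial time a circuit for $h_{M(G)}$ of size $O(C\log^5v)$ and depth $O((H+1)\log^5v)$.
\end{proposition}

\subsection{Proof of the graphic theorem}

\begin{proof}[of Theorem~\ref{thm:graph}]
Let $N$ be a power of two with $v\le N<2v$. Place the edge $\{i,j\}$ with $i<j$ in the cell $(i,j)$ of an $N\times N$ grid. Bisect the grid recursively, alternating between rows and columns, until single cells remain. Remove rectangles without edges, suppress nodes with only one child, and set $T_a\coloneqq V_a$. This is a decomposition of height $O(\log v)$.

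There are at most $3\cdot4^d$ rectangles that arise from $2d$ or $2d+1$ bisections, and each has at most $2N/2^d$ terminals. Together they contribute at most $12N^2$ to the cost. Summing over $d$ gives cost $O(v^2\log v)$, and Proposition~\ref{prop:decomposition} completes the proof.\qed
\end{proof}

\subsection{Connected components by Boolean circuits}

We need Boolean circuits of nearly linear size for connectivity. They follow from known parallel algorithms~\cite{HCS,NS}; we include the construction to make the bounds explicit. Vertices are written in binary, and $\infty$ stands for $v+1$.

A \emph{group minimum} operation receives $N=O(v)$ records, each consisting of a key and a value with $O(\log v)$ bits. For each record, it returns the least value among the records with the same key. It has a Boolean circuit of size $O(N\log^3v)$ and depth $O(\log^3v)$, which works as follows. Attach to each record its position, and sort by key and then by value with Batcher's network~\cite{Batcher}. This network has $O(N\log^2N)$ comparators in $O(\log^2N)$ layers. For $s=0,\dots,\lceil\log N\rceil$, let each record take the minimum of its value and the value $2^s$ places earlier, provided that the two keys agree. This spreads the first value of each group to the whole group. Then sort back by position.

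A group minimum also performs simultaneous lookups in a table $f$. One supplies a record $(u,f(u))$ for each table entry and a record $(q,\infty)$ for each query~$q$.

\begin{lemma}\label{lem:components}
Let $W\subseteq V$ and $|W|\le k\le2v$. There is a Boolean circuit of size $O(k\log^5v)$ and depth $O(\log^5v)$ that receives a list of $k$ edges on $W$, possibly with loops and repetitions, chooses a representative in each connected component, and outputs for each $u\in W$ the representative $\ell(u)$ of its component.
\end{lemma}
\begin{proof}
We maintain a partition of $W$ into classes, each contained in a component. Each class contains a representative, and $\ell(u)$ is the representative of the class of $u$. Initially $\ell(u)=u$. A phase has three steps.
\begin{enumerate}[(1)]
\item For each representative $u$, let $f(u)$ be the least representative of another class that is joined to the class of $u$ by an edge. If there is none, or if $u$ is not a representative, let $f(u)\coloneqq u$.
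\item Simultaneously for all $u$ with $f(f(u))=u<f(u)$, reset $f(u)\coloneqq u$.
\item Replace $f$ by $f\circ f$ a total of $\lceil\log k\rceil$ times. Then replace $\ell$ by $f\circ\ell$.
\end{enumerate}
After step~(1), $f(u)\ne u$ implies $f(f(u))\le u$, because $u$ is a candidate for $f(f(u))$. Applying this to the least vertex of a cycle of $f$ shows that all cycles have length at most two. Step~(2) turns $f$ into a rooted forest without separating any pair $u,f(u)$, and step~(3) merges the classes of each tree. Hence every class that is not a whole component is merged with another such class, and the number of these classes at least halves. It is never exactly one, so it is zero after $\lceil\log k\rceil$ phases.

For step~(1), look up $\ell$ at the ends of every edge $\{u,u'\}$ and form the records $(\ell(u),\ell(u'))$ and $(\ell(u'),\ell(u))$, replacing their values by $\infty$ if $\ell(u)=\ell(u')$. Add the records $(u,\infty)$ for $u\in W$ and take group minima. Steps~(2) and~(3) consist of lookups. Altogether we use $O(\log^2v)$ group minimum operations on $O(k)$ records, and these dominate both size and depth.\qed
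\end{proof}

\subsection{Merging along a decomposition}

We encode a partition of a set $T\subseteq V$ by listing, for each $u\in T$, the least vertex in the block of $u$. Its \emph{rank} is $|T|$ minus the number of blocks, that is, the number of vertices whose entry differs from themselves.

\begin{proof}[of Proposition~\ref{prop:decomposition}]
As $|E|\le C$, we can afford to normalize the weights and to compute $Y$. For a node $a$ and $S\subseteq E$, let $G_a(S)\coloneqq(V_a,S\cap E_a)$. Let $\sigma_a(S)$ be the partition of $T_a$ induced by the components of $G_a(S)$, and let $\kappa_a(S)$ be its rank. Enlarging $S$ coarsens the partition, so $\kappa_a$ is a clock for $\sigma_a$. We compute the traces of all $(\sigma_a,\kappa_a)$ from the leaves to the root.

At a leaf $e$, the two windows have lengths $Y-y_e$ and $y_e$, and the partition on each of them is known in advance. So the trace costs $O(1)$ gates.

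Let $a$ be an inner node with children $a_1,a_2$. Put $W\coloneqq T_{a_1}\cup T_{a_2}$ and $k\coloneqq|T_{a_1}|+|T_{a_2}|$. Condition~(i) of a decomposition gives
\begin{equation}\label{eq:terminals}
V_{a_1}\cap V_{a_2}\subseteq T_{a_1}\cap T_{a_2},\qquad\text{and hence}\qquad W\cap V_{a_i}=T_{a_i}.
\end{equation}
Let $J(S)$ be the graph on $W$ with $k$ edges that joins each $u\in T_{a_i}$ to the least vertex of its block in $\sigma_{a_i}(S)$, for $i=1,2$. A path in $G_a(S)$ between two vertices of $W$ breaks into maximal subpaths within $G_{a_1}(S)$ or $G_{a_2}(S)$. By~\eqref{eq:terminals}, the ends of each subpath are terminals of the respective child. It follows that two vertices of $W$ are connected in $G_a(S)$ if and only if they are connected in $J(S)$. In particular, $\sigma_a(S)$ is determined by $\sigma_{a_1}(S)$ and $\sigma_{a_2}(S)$. Let $\gamma_a(S)$ be the number of components of $J(S)$ that avoid $T_a$.

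We check the assumptions of Proposition~\ref{prop:merge} with $h\coloneqq k+2$ and $b=O(k\log v)$. Let $\delta\coloneqq\kappa_{a_1}+\kappa_{a_2}-\kappa_a$. Adding one edge to $S$ merges at most two components, so it raises $\kappa_a$ by at most one. If it does raise $\kappa_a$, then $\sigma_{a_1}$ or $\sigma_{a_2}$ changes, and $\kappa_{a_1}+\kappa_{a_2}$ increases as well. Hence $\delta$ is monotone, and it is nonnegative because $\delta(\emptyset)=0$.

For the Boolean circuit, we apply Lemma~\ref{lem:components} to $J(S)$. We then take group minima over one record for each $u\in W$, with key $\ell(u)$, and with value $u$ if $u\in T_a$ and $\infty$ otherwise. This gives $\sigma_a(S)$, and $\gamma_a(S)$ is the number of vertices with $\ell(u)=u$ that receive $\infty$. This number and the three ranks are obtained by trees of adders, and $\delta$ by one addition and one subtraction. The Boolean circuit has size $O(h\log^5v)$ and depth $O(\log^5v)$.

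Proposition~\ref{prop:merge} now provides the trace of $(\sigma_a,\kappa_a)$ and the number $\len{\gamma_a}$ in size $O(h^2\log^5v)$ and depth $O(\log^5v)$. Since $h^2=O(1+|T_{a_1}|^2+|T_{a_2}|^2)$, the total size over all nodes is $O(C\log^5v)$.

It remains to recover the rank of $S$. Let $c_a(S)$ be the number of components of $G_a(S)$ that avoid $T_a$. This is zero at a leaf. At an inner node, \eqref{eq:terminals} shows that the components avoiding $W$ are exactly those counted by $c_{a_1}(S)$ and $c_{a_2}(S)$. The components meeting $W$ correspond to those of $J(S)$. Thus $c_a=c_{a_1}+c_{a_2}+\gamma_a$. If $o$ denotes the root, then $(V,S)$ has $c_o(S)+|T_o|-\kappa_o(S)$ components, so
\[
\rk(S)=v-|T_o|+\kappa_o(S)-\sum_{a\text{ inner}}\gamma_a(S).
\]
By~\eqref{eq:greedy},
\[
h_{M(G)}(y)=(v-|T_o|)\,Y+\sum_ii\,\len{\kappa_o=i}-\sum_{a\text{ inner}}\len{\gamma_a}.
\]
Evaluating this takes $O(C)$ further gates and depth $O(\log v)$. All circuits involved are explicit and can be written down in polynomial time.\qed
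\end{proof}

\section{Generalizations}\label{sec:general}

\subsection{Graphs with an excluded minor}

Alon, Seymour, and Thomas~\cite{AST} proved the following for every proper minor-closed class of graphs. If a graph in the class has $v$ vertices with nonnegative weights, then one can find in polynomial time $O(\sqrt v)$ vertices whose removal leaves no component with more than half of the total weight.

\begin{theorem}
Fix a proper minor-closed class of graphs. For every graph $G$ in the class with $n\ge2$ edges, $h_{M(G)}$ is computed by a uniform $(\max,+,-)$-circuit of size $O(n\log^8n)$ and depth $O(\log^6n)$.
\end{theorem}
\begin{proof}
We may assume that $G$ is simple and has no isolated vertices. Let $F\subseteq E$ with $|F|\ge2$, and weight the vertices of the graph formed by $F$ by their degrees. Apply the separator theorem once, and once more to each of the at most three components that still carry more than a quarter of the total weight $2|F|$. This gives a set $X$ of $O(\sqrt{|F|})$ vertices such that each remaining component meets at most $|F|/2$ edges.

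Form a group from the edges meeting each component, and a singleton group from each edge inside $X$. Some union of groups has between $|F|/3$ and $2|F|/3$ edges: take one group with at least $|F|/3$ edges if there is one, and otherwise add groups until $|F|/3$ is reached. This partitions $F$ into two sets of size at most $2|F|/3$ that share only vertices of $X$. Starting with $F=E$ and recursing, we get a tree of height $O(\log n)$, with a set $X_a$ at each inner node $a$.

Let $\partial_a$ be the set of vertices of $V_a$ incident with $E\setminus E_a$. Taking $T_a\coloneqq\partial_a$ at inner nodes and $T_a\coloneqq V_a$ at leaves gives a decomposition. Let $B_d$ be the Euclidean norm of the vector of the numbers $|\partial_a|$ over all nodes at depth $d$. If $a_i$ is a child of $a$, then a vertex of $\partial_{a_i}$ lies in $X_a$, or else it lies in $\partial_a$ and belongs to only this child. The sets $E_a$ at depth $d$ are disjoint, so $\sum_a|X_a|^2=O(n)$ over the inner nodes at that depth. The triangle inequality gives $B_{d+1}\le B_d+O(\sqrt n)$. Since $B_0=0$, the cost is at most $4n+\sum_dB_d^2=O(n\log^3n)$. Now apply Proposition~\ref{prop:decomposition}.\qed
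\end{proof}

\subsection{All bottleneck values}

The \emph{bottleneck value} of two vertices is the maximum, over all paths between them, of the least weight on the path. These values form the single-linkage clustering of the weights.

\begin{corollary}
All $\binom v2$ bottleneck values of $K_v$ are computed by a uniform $(\max,+,-)$-circuit of size $O(v^2\log^6v)$ and depth $O(\log^6v)$.
\end{corollary}
\begin{proof}
Shifting all weights shifts all bottleneck values, so we may assume $y\ge0$. Use the decomposition from the proof of Theorem~\ref{thm:graph}. Let $\sigma^*_a(S)$ be the partition of $V_a$ induced by the components of the whole graph $(V,S)$. Its rank $\kappa^*_a$ is a clock for it. At the root, $\sigma^*_o=\sigma_o$, and this trace has already been computed.

We now proceed from the root to the leaves. For a child $a'$ of $a$, the partition $\sigma^*_{a'}$ is the restriction of $\sigma^*_a$, and one group minimum operation computes it. The difference $\kappa^*_a-\kappa^*_{a'}$ is nonnegative and monotone by the same argument as before. Proposition~\ref{prop:merge}, with $\sigma_2$ the empty word and $\kappa_2=\gamma=0$, gives the trace at $a'$ in size $O(|V_a|^2\log^5v)$ and depth $O(\log^5v)$. At a leaf $e$, the number $\len{\kappa^*_e=1}$ is the bottleneck value of the ends of $e$.\qed
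\end{proof}

\subsection{MFMC matroids}

As in~\cite{HKL}, the \emph{Max-Flow-Min-Cut (MFMC) matroids} are those built by $1$- and $2$-sums from regular matroids and copies of the Fano matroid $F_7$. They form a minor-closed class of binary matroids in which every $3$-connected member is regular or isomorphic to $F_7$. Hence Theorem~\ref{thm:seymour} holds with ``MFMC'' in place of ``regular'' once $F_7$ is declared basic. Lemma~\ref{lem:basic} holds for $F_7$ by enumerating its bases, and the rest of Section~\ref{sec:reduction} applies unchanged.

\begin{corollary}
Theorem~\ref{thm:main} holds for all MFMC matroids.
\end{corollary}

\end{document}
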